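\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\N}{\nabla}
\newcommand{\Nb}{\overline{\nabla}}
\newcommand{\brs}[1]{\left| #1 \right|}
\newcommand{\IP}[1]{\left\langle #1 \right\rangle}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Pluriclosed flow and a scalar subsolution]{Pluriclosed flow on
nonpositively curved backgrounds via a scalar subsolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

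\begin{abstract}
We give a short proof of Streets' theorem that pluriclosed flow exists for all
time on compact complex manifolds carrying a Hermitian metric of nonpositive
bisectional curvature, and converges exponentially on tori and, after
normalization, on complex hyperbolic manifolds.  The proof rests on a scalar
subsolution comparable to the squared distance from the metric and its torsion
potential to a model.  Varying the model gives a H\"older estimate by a covering
argument.  Fixing it gives exponential convergence by an integration by parts.
No generalized metric, third order computation, entropy functional or stability
theorem is needed.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Global existence and convergence}

Let $(M^{2n},J)$ be a compact complex manifold.  A Hermitian metric $g$ with
K\"ahler form $\omega$ is called \emph{pluriclosed} when $\del\delb\omega=0$.
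Streets and Tian \cite{ST} proposed to evolve such metrics by
\begin{align} \label{PCF}
\frac{\del}{\del t}\omega = \del\del^*_g\omega + \delb\delb^*_g\omega
+ \sqrt{-1}\,\del\delb\log\det g - \kappa\omega.
\end{align}
For $\kappa=0$ this is the \emph{pluriclosed flow}, and for $\kappa=1$ it is the
\emph{normalized} flow.  We give a new proof of the following result, which is
the main theorem of \cite{S1}.

\begin{thm}[{\cite[Theorem 1.1]{S1}}] \label{mainthm}
Let $(M^{2n},h,J)$ be a compact Hermitian manifold and let $g_0$ be any
pluriclosed metric on $M$.
\begin{enumerate}
\item Suppose the bisectional curvature of $h$ is nonpositive.  Then the
pluriclosed flow and the normalized flow starting at $g_0$ are smooth for all
$t\geq0$.
\item Suppose $(M,J)$ is a complex torus.  Then the pluriclosed flow starting at
$g_0$ is smooth for all $t\geq 0$ and tends to a flat K\"ahler metric,
exponentially fast in every $C^k$ norm.
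\item Suppose the bisectional curvature of $h$ is constant and negative.  Then
the normalized flow starting at $g_0$ is smooth for all $t \geq 0$ and tends to
the unique K\"ahler-Einstein metric with Einstein constant $-1$, exponentially
fast in every $C^k$ norm.
\end{enumerate}
\end{thm}

\begin{rmk} \label{curvrmk}
Curvature always refers to the Chern connection.  In (1) the hypothesis is
$\Omega^h(X,\bar X,Y,\bar Y)\leq0$ for all $X,Y\in T^{1,0}M$.  In (3) it has its
usual meaning,
$\Omega^h_{i\bar jk\bar l}=-c(h_{i\bar j}h_{k\bar l}+h_{i\bar l}h_{k\bar j})$
with $c>0$.  Tracing shows that $\omega_h$ is a constant multiple of the closed
Chern-Ricci form, so $h$ is K\"ahler-Einstein.  The literal reading
$\Omega^h_{i\bar jk\bar l}=-c\,h_{i\bar j}h_{k\bar l}$ is covered as well: the
same trace makes $h$ K\"ahler, the K\"ahler symmetries force $n=1$, and then the
two readings agree.
\end{rmk}

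The proof in \cite{S1} has three stages.  The first bounds the metric from above
and below, using a reduction of the flow to an equation for a $(1,0)$-form.  The
second obtains derivative estimates from a matrix inequality for a generalized,
or Born-Infeld, metric on $T\oplus T^*$.  The third deduces convergence from
Perelman-type functionals, rigidity of solitons and, on tori, a dynamical
stability theorem.  Jordan and Streets \cite{JS} shortened the second stage by
computing the curvature of the generalized metric and proving a Calabi-type
estimate for its Chern connection.  Garcia-Fernandez, Jordan and Streets
\cite{GJS} globalized this using holomorphic Courant algebroids, and proved
convergence on Bismut-flat backgrounds by maximum principles for the generalized
metric.  See \cite[Chapter 9]{GS} for a textbook account.  Very recently Streets
\cite{S2} proved convergence on all compact K\"ahler manifolds with $c_1=0$ or
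$c_1<0$.  That work needs much deeper zeroth order estimates, takes its higher
regularity from \cite{S1}, and uses the expander entropy when $c_1<0$.

\subsection{A priori estimates}

Our point is that the scalar inequalities of the first stage already suffice for
the other two.  Let $\beta$ be a \emph{torsion potential}, that is, a
$(2,0)$-form with $\del\omega=\sqrt{-1}\,\delb\beta$ which is carried along with
the flow (Definition \ref{potdef}).  Set
\begin{align} \label{Phidef}
\Phi(g,\beta,h) = \tr_g h - n + \log\frac{\det g}{\det h} + \brs{\beta}_g^2
= \sum_{i=1}^n(\lambda_i-1-\log\lambda_i)+\brs{\beta}^2_g,
\end{align}
where the $\lambda_i$ are the eigenvalues of $h$ with respect to $g$.  This
function is nonnegative and proper, and on its sublevel sets it is comparable to
$\brs{g-h}^2+\brs{\beta}^2$.  It is a subsolution of the heat equation when $h$
is flat and $\kappa=0$, and also when $h$ is complex hyperbolic with Einstein
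constant $-1$ and $\kappa=1$.

In a coordinate chart we may take $h$ to be \emph{any} constant metric, and
subtract \emph{any} constant form from $\beta$.  So the squared distance from
$(g,\beta)$ to each point of the target is comparable to a subsolution, just as
for harmonic maps into nonpositively curved spaces.  A covering argument from
that theory then gives H\"older continuity, and with it the following local
version of \cite[Theorem 1.7]{S1}.  Here
$P_r=B_r\times(-r^2,0]\subset\mathbb C^n\times\mathbb R$, the Euclidean metric
is $g_E$, and $D$ denotes the spatial coordinate derivative.

\begin{thm} \label{regthm}
Let $g$ be a smooth solution of pluriclosed flow on $P_4$ with torsion potential
$\beta$, and suppose
\begin{align*}
\Lambda^{-1}g_E\leq g\leq\Lambda g_E,\qquad \brs{\beta}_{g_E}\leq\Lambda.
\end{align*}
Then $\sup_{P_1}\brs{D^kg}\leq C(n,k,\Lambda)$ for every $k$.
\end{thm}

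This leads to the continuation criterion of \cite{S1}, from which Theorem
\ref{mainthm} (1) follows by the Schwarz lemma.

\begin{thm} \label{extthm}
Let $g_t$ solve pluriclosed flow on a compact Hermitian manifold $(M^{2n},h,J)$
for $0\leq t<\tau<\infty$.  If $g_t\geq ch$ for a constant $c>0$, then the
solution extends smoothly past $\tau$.
\end{thm}

For (2) and (3) we keep $h$ fixed and show that $\int_M(e^{A\Phi}-1)\,dV_h$
decays exponentially for a suitable constant $A$.  The same computation handles
both cases.

Several ingredients are borrowed.  The torsion potential, the three formulas of
Lemma \ref{threelemma}, and the idea of adding them to bound the metric are due
to Streets \cite[\S 4, \S 6]{S1}, building on the Bochner formula of \cite{S0}.
We derive them here without the one-form reduction.  Working directly with
$(g,\beta)$, and shifting $\beta$ by constants, follows \cite{JS}.  The classical
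expression $\sum(\lambda_i-1-\log\lambda_i)$ also occurs in \cite{S2}, in a lower
bound for a scalar potential.  Lemma \ref{osclemma} adapts Lin's covering
argument for harmonic maps \cite{Lin}; see \cite{LSSW} for a parabolic version
and \cite{Caf} for an earlier argument of this kind.  Like \cite{S1}, and unlike
\cite{JS}, we use the Krylov-Safonov weak Harnack inequality.  The passage from
H\"older to gradient bounds and the exponential test function are standard
devices for equations with quadratic gradient terms.  What we add is the use of
$\Phi$ as a squared distance, for both regularity and convergence.  The
generalized K\"ahler applications in \cite{S1} are not treated here.

The paper is arranged as follows.  In \S\ref{bcksec} we fix notation and state
the results we quote.  The differential inequality for $\Phi$ is derived in
\S\ref{evsec}.  We prove Theorem \ref{regthm} in \S\ref{regsec}, and Theorems
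\ref{extthm} and \ref{mainthm} in \S\ref{ltesec}.

\section{Background} \label{bcksec}

\subsection{Two forms of the equation}

Write $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$.  The Chern connection,
its torsion and its curvature are given by
\begin{align*}
\Gamma_{ij}^k=g^{\bar lk}\del_ig_{j\bar l},\qquad
T_{ij\bar k}=\del_ig_{j\bar k}-\del_jg_{i\bar k},\qquad
\Omega_{i\bar jk\bar l}=-g_{r\bar l}\,\del_{\bar j}\Gamma_{ik}^r
=-\del_i\del_{\bar j}g_{k\bar l}
+g^{\bar sr}\del_ig_{k\bar s}\,\del_{\bar j}g_{r\bar l}.
\end{align*}
We need the contractions
\begin{gather*}
\theta_i=g^{\bar qp}T_{pi\bar q}=\Gamma_{pi}^p-\Gamma_{ip}^p,\qquad
\rho_{i\bar j}=g^{\bar qp}\Omega_{i\bar jp\bar q}
=-\del_i\del_{\bar j}\log\det g,\\
S_{i\bar j}=g^{\bar qp}\Omega_{p\bar qi\bar j},\qquad
Q_{i\bar j}=g^{\bar qp}g^{\bar sr}T_{ip\bar s}\overline{T_{jq\bar r}}.
\end{gather*}
Norms are full tensor norms taken with $g$ unless indicated, so that $Q\geq0$
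and $\tr_gQ=\brs{T}^2$.  The $(1,0)$ and $(0,1)$ parts of the Chern connection
are denoted $\N$ and $\Nb$, and
\begin{align*}
\Delta=g^{\bar qp}\N_p\N_{\bar q},\qquad L=\del_t-\Delta.
\end{align*}
On functions $\Delta=g^{\bar qp}\del_p\del_{\bar q}$.

Since $\delb^*_g\omega=-\sqrt{-1}\,\theta$, equation (\ref{PCF}) reads
\begin{align} \label{flow1}
\del_tg_{i\bar j}=\del_{\bar j}\theta_i+\del_i\overline{\theta_j}
+\del_i\del_{\bar j}\log\det g-\kappa g_{i\bar j}.
\end{align}
Now $\del_{\bar j}\theta_i=\rho_{i\bar j}-g^{\bar qp}\Omega_{p\bar ji\bar q}$.
For a pluriclosed metric the second derivatives of $g$ cancel in the combination
\begin{align*}
\Omega_{i\bar jp\bar q}+\Omega_{p\bar qi\bar j}-\Omega_{p\bar ji\bar q}
-\Omega_{i\bar qp\bar j}=g^{\bar sr}T_{ip\bar s}\overline{T_{jq\bar r}}.
\end{align*}
Tracing this with $g^{\bar qp}$ turns (\ref{flow1}) into the form found in
\cite{ST},
\begin{align} \label{flow2}
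\del_tg=-S+Q-\kappa g.
\end{align}
We quote from \cite{ST} that a pluriclosed metric on a compact manifold is the
initial value of a unique smooth solution for a short time, and that this
solution stays pluriclosed.  The tensors $\theta$, $S$ and $Q$ do not change
when $g$ is multiplied by a constant.  Hence, for any $t_0$, the family $g_t$
solves the normalized flow if and only if
\begin{align} \label{rescale}
\tilde g_s=(1+s)\,g_{t_0+\log(1+s)}
\end{align}
solves the unnormalized flow.

\subsection{Linear parabolic estimates}

For $z=(x,t)$ let $P_r(z)=B_r(x)\times(t-r^2,t]$, and let
$\Theta_r=B_r\times(-5r^2,-4r^2]\subset P_{4r}$.  H\"older norms refer to the
parabolic distance.  In the next two statements
$L=\del_t-g^{\bar qp}\del_p\del_{\bar q}$ acts on smooth functions, and $g$ is
any smooth family of Hermitian matrices with
$\Lambda^{-1}g_E\leq g\leq\Lambda g_E$.

\begin{thm}[{\cite{KS}, \cite[Theorem 7.37]{Lieb}}] \label{harnack}
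There are $p,C_H>0$, depending only on $n$ and $\Lambda$, such that if $v\geq0$
and $Lv\geq0$ on $P_{4r}$, then
\begin{align*}
\left(\frac{1}{\brs{\Theta_r}}\int_{\Theta_r}v^p\right)^{1/p}
\leq C_H\inf_{P_r}v.
\end{align*}
\end{thm}

\begin{thm}[{\cite[Chapter VII]{Lieb}}] \label{linear}
If $\|g\|_{C^\gamma(P_1)}\leq\Lambda'$ for some $\gamma \in (0,1)$, then
\begin{align*}
\|Dv\|_{C^{1/2}(P_{1/2})}\leq C(n,\Lambda,\gamma,\Lambda')
\left(\sup_{P_1}\brs{v}+\sup_{P_1}\brs{Lv}\right).
\end{align*}
\end{thm}

The second statement is the interior $W^{2,1}_q$ estimate for large $q$, followed
by Sobolev embedding.  We also use the interior Schauder estimates
\cite[Chapter IV]{Lieb}.

\section{Evolution equations} \label{evsec}

Throughout this section $g_t$ is a pluriclosed solution of (\ref{PCF}).

\subsection{The torsion potential}

\begin{defn} \label{potdef}
A \emph{torsion potential} on an open set $U$ is a smooth family of
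$(2,0)$-forms $\beta_t$ on $U$ such that
\begin{align} \label{poteq}
\del_{\bar k}\beta_{ij}=T_{ij\bar k},\qquad
\del_t\beta_{ij}=\del_i\theta_j-\del_j\theta_i-\kappa\beta_{ij}.
\end{align}
\end{defn}

\begin{lemma} \label{potlemma}
Torsion potentials exist on every coordinate ball, and on all of $M$ if $M$ is
compact and admits a K\"ahler metric.  Every torsion potential satisfies
$L\beta=-\kappa\beta$.
\end{lemma}

\begin{proof}
At $t=0$ the first equation in (\ref{poteq}) says
$\del\omega_0=\sqrt{-1}\,\delb\beta_0$.  The form $\del\omega_0$ is
$\delb$-closed and $\del$-exact, so $\beta_0$ exists on a ball by the Dolbeault
lemma, and on a compact K\"ahler manifold by the $\del\delb$-lemma.  Define
$\beta_t$ by integrating the second equation in time.  By (\ref{flow1}),
\begin{align*}
\del_tT_{ij\bar k}=\del_{\bar k}(\del_i\theta_j-\del_j\theta_i)
-\kappa T_{ij\bar k},
\end{align*}
so the first equation persists.

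For the last claim recall that $\Gamma_{jp}^p=\del_j\log\det g$ and
$\del_ig^{\bar qp}=-g^{\bar qr}\Gamma_{ir}^p$.  Thus
\begin{align*}
\del_i\theta_j-\del_j\theta_i
&=g^{\bar qp}\del_pT_{ij\bar q}-\Gamma_{ir}^p\Gamma_{pj}^r
+\Gamma_{jr}^p\Gamma_{pi}^r,\\
g^{\bar qp}\N_pT_{ij\bar q}
&=g^{\bar qp}\del_pT_{ij\bar q}-\Gamma_{pi}^r(\Gamma_{rj}^p-\Gamma_{jr}^p)
-\Gamma_{pj}^r(\Gamma_{ir}^p-\Gamma_{ri}^p).
\end{align*}
The right hand sides agree because
$\Gamma_{pi}^r\Gamma_{rj}^p=\Gamma_{pj}^r\Gamma_{ri}^p$.  Since $T=\Nb\beta$, we
obtain $\del_i\theta_j-\del_j\theta_i=(\Delta\beta)_{ij}$.
\end{proof}

\subsection{Differential inequalities}

Given a time-independent Hermitian metric $h$, let $\Upsilon=\Gamma-\Gamma^h$ be
the difference of the Chern connections, with norm
$\brs{\Upsilon}^2=g^{\bar qp}g^{\bar ji}h_{k\bar l}\Upsilon_{pi}^k
\overline{\Upsilon_{qj}^l}$.

\begin{lemma} \label{threelemma}
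For any such $h$ and any torsion potential $\beta$,
\begin{align}
L\log\frac{\det g}{\det h}&=\brs{T}^2-\tr_g\rho(h)-n\kappa,\label{detev}\\
L\tr_gh&\leq-\brs{\Upsilon}^2+g^{\bar qp}g^{\bar ji}\Omega^h_{p\bar qi\bar j}
+\kappa\tr_gh,\label{trev}\\
L\brs{\beta}^2&\leq-\brs{\N\beta}^2-\brs{T}^2.\label{betaev}
\end{align}
\end{lemma}

\begin{proof}
The first formula is the trace of (\ref{flow2}), as
$\tr_gS=\tr_g\rho=-\Delta\log\det g$.

The other two are cases of one Bochner formula.  Let $E$ be a holomorphic vector
bundle with a time-independent Hermitian metric, let $S^E$ be the trace with
respect to $g$ of its curvature, and let $\sigma_t$ be a family of sections of
$(\Lambda^{1,0})^{\otimes m}\otimes E$.  A Hermitian tensor $A$ acts on
$\Lambda^{1,0}$ by $(A\cdot\xi)_i=A_{i\bar j}g^{\bar jk}\xi_k$, and on $\sigma$
as a derivation in the first $m$ factors.  Commuting derivatives gives
\begin{align} \label{commute}
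\overline{\Delta}\sigma:=g^{\bar qp}\N_{\bar q}\N_p\sigma
=\Delta\sigma+S\cdot\sigma-S^E\sigma.
\end{align}
On the other hand,
\begin{align*}
\Delta\brs{\sigma}^2&=\IP{\Delta\sigma,\sigma}
+\IP{\sigma,\overline{\Delta}\sigma}+\brs{\N\sigma}^2+\brs{\Nb\sigma}^2,\\
\del_t\brs{\sigma}^2&=2\Real\IP{\del_t\sigma,\sigma}
+\IP{(S-Q+\kappa g)\cdot\sigma,\sigma}.
\end{align*}
On subtracting, the terms containing $S$ cancel.  Since $Q\geq0$ we find
\begin{align*}
L\brs{\sigma}^2\leq2\Real\IP{L\sigma,\sigma}-\brs{\N\sigma}^2
-\brs{\Nb\sigma}^2+m\kappa\brs{\sigma}^2+\IP{S^E\sigma,\sigma}.
\end{align*}
For (\ref{trev}) take $m=1$, $E=(T^{1,0},h)$ and $\sigma=\mathrm{Id}$.  Then
$\brs{\sigma}^2=\tr_gh$, $\Nb\sigma=0$, $L\sigma=0$ and $\N\sigma=-\Upsilon$.
For (\ref{betaev}) take $m=2$, $E$ trivial and $\sigma=\beta$, and use Lemma
\ref{potlemma}.
\end{proof}

\begin{prop} \label{Phiprop}
Suppose that, with the same $\kappa\in\{0,1\}$ as in (\ref{PCF}),
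\begin{align} \label{model}
\Omega^h_{i\bar jk\bar l}=-\frac{\kappa}{n+1}
\left(h_{i\bar j}h_{k\bar l}+h_{i\bar l}h_{k\bar j}\right).
\end{align}
Then for any torsion potential $\beta$ the function $\Phi=\Phi(g,\beta,h)$
satisfies
\begin{align*}
L\Phi\leq-\brs{\Upsilon}^2-\brs{\N\beta}^2-\frac{\kappa}{n+1}\brs{g-h}^2.
\end{align*}
\end{prop}

\begin{proof}
Add the three formulas of Lemma \ref{threelemma}.  The terms $\brs{T}^2$ cancel.
Since $\rho(h)=-\kappa h$, the terms of order zero add up to $\kappa$ times
\begin{align*}
-\frac{\left(\sum\lambda_i\right)^2+\sum\lambda_i^2}{n+1}+2\sum\lambda_i-n
=-\frac{\left(\sum(\lambda_i-1)\right)^2+\sum(\lambda_i-1)^2}{n+1}.
\end{align*}
Finally, $\sum(\lambda_i-1)^2=\brs{g-h}^2$.
\end{proof}

\section{Interior regularity} \label{regsec}

\subsection{An oscillation lemma}

The following lemma concerns an arbitrary operator $L$ as in Theorem
\ref{harnack}.

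\begin{lemma} \label{osclemma}
Let $F:P_1\to\mathbb R^m$ be bounded and continuous, and let $K\geq1$.  Suppose
that for every $q\in F(P_1)$ there is a smooth function $u_q$ on $P_1$ with
\begin{align*}
Lu_q\leq0,\qquad K^{-1}\brs{F-q}^2\leq u_q\leq K\brs{F-q}^2.
\end{align*}
Then $\diam F(P_\delta)\leq\frac12\diam F(P_1)$ for some
$\delta=\delta(n,m,\Lambda,K)\in(0,1)$.
\end{lemma}

\begin{proof}
We may assume $F$ is not constant, and scale $F$ and the $u_q$ so that
$\diam F(P_1)=1$.  Cover $F(P_1)$ by $N \leq N(m,K)$ balls of radius $1/(8K)$
with centers $q_1,\dots,q_N\in F(P_1)$.  The functions
\begin{align*}
M_j(r)=\sup_{P_r}u_{q_j}
\end{align*}
are nondecreasing in $r$ and take values in $[0,K]$.

Suppose that $r\leq\frac14$ and $\diam F(P_r)>\frac12$.  Then each $q_j$ is at
distance more than $\frac14$ from some point of $F(P_r)$, so
$M_j(4r)\geq1/(16K)$ for \emph{every} $j$.  By the pigeonhole principle, for
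\emph{some} $j$ we have $\brs{F-q_j}\leq1/(8K)$, and hence $u_{q_j}\leq1/(64K)$,
on a subset of $\Theta_r$ of measure at least $\brs{\Theta_r}/N$.  For this $j$
the function $M_j(4r)-u_{q_j}$ is a nonnegative supersolution on $P_{4r}$ which
is at least $1/(32K)$ on that subset.  Theorem \ref{harnack} gives
\begin{align*}
M_j(4r)-M_j(r)\geq c:=\frac{N^{-1/p}}{32KC_H},\qquad\text{and so}\qquad
\sum_iM_i(r)\leq\sum_iM_i(4r)-c.
\end{align*}
If $\diam F(P_{4^{-k}})>\frac12$, this applies to $r=4^{-1},\dots,4^{-k}$ and
yields $0\leq NK-kc$.  We may therefore take $\delta=4^{-k}$ with $k>NK/c$.
\end{proof}

\subsection{Proof of Theorem \ref{regthm}}

\begin{proof}[Proof of Theorem \ref{regthm}]
Here $\kappa=0$, and constants depend only on $n$ and $\Lambda$.  Regard
$F=(g_{i\bar j},\beta_{ij})$ as a map into a Euclidean space, and let $q=(h,b)$
be any value of $F$.  The constant metric $h$ is flat, and $\beta-b$ is again a
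torsion potential.  By Proposition \ref{Phiprop},
\begin{align*}
u_q:=\Phi(g,\beta-b,h)\qquad\text{satisfies}\qquad Lu_q\leq0.
\end{align*}
The eigenvalues $\lambda_i$ lie in $[\Lambda^{-2},\Lambda^2]$, where
$\lambda-1-\log\lambda$ is comparable to $(\lambda-1)^2$.  Thus $u_q$ is
comparable to $\brs{F-q}^2$, uniformly in $q$.  After parabolic rescaling, Lemma
\ref{osclemma} applies on every cylinder in $P_4$.  Iterating it gives
$\gamma\in(0,1)$ such that
\begin{align} \label{holder}
\diam F(P_r(z))\leq Cr^\gamma\qquad\text{for } z\in P_2,\ r\leq1.
\end{align}
In particular $g$ is bounded in $C^\gamma(P_2)$.

The remaining steps are standard.  By (\ref{flow2}), each coefficient of $g$
satisfies
\begin{align} \label{system}
\left(\del_t-g^{\bar qp}\del_p\del_{\bar q}\right)g_{i\bar j}
=-g^{\bar qp}g^{\bar sr}\del_pg_{i\bar s}\,\del_{\bar q}g_{r\bar j}+Q_{i\bar j},
\end{align}
and the right hand side is bounded by $C\brs{Dg}^2$.  Apply Theorem \ref{linear},
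rescaled, to the coefficients of $g-g(z)$.  With (\ref{holder}) this gives
\begin{align} \label{gradineq}
\brs{Dg}(z)\leq C_1\Big(r^{\gamma-1}+r\sup_{P_r(z)}\brs{Dg}^2\Big)
\qquad\text{whenever } P_r(z)\subset P_2,\ r\leq1.
\end{align}
Let $d(z)\leq2$ be the largest radius with $P_{d(z)}(z)\subset P_2$.  Choose $z$
maximizing $d\brs{Dg}$ and set $G=\brs{Dg}(z)$, which we may assume is positive.
On $P_{d(z)/2}(z)$ we have $d\geq d(z)/2$, and hence $\brs{Dg}\leq2G$.  Put
$r=1/(8C_1G)$.  If $r\geq d(z)/2$, then $d(z)G\leq1/(4C_1)$.  Otherwise
(\ref{gradineq}) gives
\begin{align*}
G\leq C_1(8C_1G)^{1-\gamma}+\tfrac12G,
\end{align*}
so $G\leq C$.  In both cases $d\brs{Dg}\leq C$ on $P_2$.

The right hand side of (\ref{system}) is therefore bounded on $P_{3/2}$, and
Theorem \ref{linear} bounds $Dg$ in $C^{1/2}(P_{5/4})$.  Now both the
coefficients and the right hand side of (\ref{system}) are H\"older continuous.
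Schauder estimates for (\ref{system}) and its derivatives bound each $D^kg$ on
$P_1$.
\end{proof}

Equations (\ref{flow1}) and (\ref{poteq}) with $\kappa=0$ are invariant under
parabolic rescaling of the variables in the coefficient functions.  So Theorem
\ref{regthm} holds on cylinders of any size, with constants depending on the
size.

\section{Global existence and convergence} \label{ltesec}

\subsection{Proof of Theorem \ref{extthm}}

\begin{proof}[Proof of Theorem \ref{extthm}]
Cover $M$ by finitely many coordinate balls $U_a$, with torsion potentials
$\beta_a$ defined on slightly larger balls.  Choose smooth functions
$\eta_a\geq0$, compactly supported in $U_a$, with $\sum\eta_a^2=1$, and set
\begin{align*}
B=\sum_a\eta_a^2\brs{\beta_a}^2.
\end{align*}
By (\ref{poteq}) the differences $\beta_a-\beta_b$ do not depend on time.  The
bound $g\geq ch$ therefore controls $\brs{\beta_a-\beta_b}$, as well as
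$\brs{\del\eta_a}$, $\brs{\Delta\eta_a^2}$ and $\brs{\tr_g\rho(h)}$.  In
particular,
\begin{align} \label{localbeta}
\brs{\beta_a}^2=\sum_b\eta_b^2\brs{\beta_a}^2\leq2B+C\qquad\text{on } U_a.
\end{align}
Using (\ref{betaev}) and
$\big|\del\brs{\beta_a}^2\big|\leq\brs{\beta_a}(\brs{\N\beta_a}+\brs{T})$, we
estimate
\begin{align*}
L\big(\eta_a^2\brs{\beta_a}^2\big)
&\leq-\eta_a^2\big(\brs{\N\beta_a}^2+\brs{T}^2\big)
+C\eta_a\brs{\beta_a}\big(\brs{\N\beta_a}+\brs{T}\big)+C\brs{\beta_a}^2\\
&\leq-\tfrac12\eta_a^2\brs{T}^2+C\brs{\beta_a}^2
\end{align*}
on $U_a$.  Summing over $a$ gives $LB\leq-\frac12\brs{T}^2+C(1+B)$.

Fix a constant $C_0$ with $\log(\det g/\det h)+C_0\geq1$, and let
\begin{align*}
\Psi=\log\frac{\det g}{\det h}+C_0+2B\geq1+B.
\end{align*}
By (\ref{detev}) we have $L\Psi\leq C\Psi$, so $\Psi$ is bounded on
$M\times[0,\tau)$ by the maximum principle.  This bounds $B$ and
$\det g/\det h$.  Together with $g\geq ch$ and (\ref{localbeta}), it gives
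$g\leq Ch$ and $\brs{\beta_a}\leq C$ on $U_a$.  Theorem \ref{regthm} now bounds
all derivatives of $g$ on $M\times[\tau/2,\tau)$.  Hence $g_t$ converges smoothly
to a pluriclosed metric as $t\to\tau$, and short time existence continues the
solution.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We begin with (1).  By (\ref{rescale}) it suffices to treat $\kappa=0$.  In a
$g$-unitary frame the curvature term in (\ref{trev}) is
$\sum_{p,i}\Omega^h(e_p,\bar e_p,e_i,\bar e_i)\leq0$.  Thus $L\tr_gh\leq0$, and
the maximum principle gives $g_t\geq ch$ as long as the solution exists.  By
Theorem \ref{extthm} it exists for all time.

We prove (2) and (3) together.  In case (2) let $\kappa=0$, use linear
coordinates on the torus, and take $h$ to be the flat metric whose coefficients
are the mean values of those of $g_0$.  In case (3) let $\kappa=1$ and scale $h$
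so that $\rho(h)=-h$.  In both cases $h$ is K\"ahler (see Remark \ref{curvrmk})
and satisfies (\ref{model}).  The flow exists for all time by (1), and it has a
global torsion potential $\beta$ by Lemma \ref{potlemma}.  In case (2) we subtract
a constant form so that the coefficients of $\beta_0$ have mean zero.  The right
hand sides of the evolution equations in (\ref{flow1}) and (\ref{poteq}) are then
sums of derivatives of periodic functions, so the coefficients of $g_t-h$ and
$\beta_t$ have mean zero for all $t$.

\medskip
\noindent\emph{Uniform estimates.}  By Proposition \ref{Phiprop} and the maximum
principle, $\Phi=\Phi(g,\beta,h)$ is bounded on $M\times[0,\infty)$.  Since
$\lambda-1-\log\lambda$ is nonnegative and proper on $(0,\infty)$, it follows
that
\begin{align} \label{unif}
C^{-1}h\leq g_t\leq Ch,\qquad\brs{\beta_t}\leq C.
\end{align}
Here and below constants are independent of $t$.  Theorem \ref{regthm} then
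bounds $g_t$ in every $C^k$ norm, uniformly for $t\geq1$.  In case (3) we apply
it, for each $t_0\geq0$, to the solution (\ref{rescale}) on $0\leq s\leq1$, which
has torsion potential $(1+s)\beta_{t_0+\log(1+s)}$.

\medskip
\noindent\emph{Decay.}  For a constant $A>0$ set
\begin{align*}
w=e^{A\Phi},\qquad\EE(t)=\int_M(w-1)\,dV_h.
\end{align*}
Then $Lw=Aw\big(L\Phi-A\brs{\del\Phi}^2\big)$.  Since $h$ is K\"ahler and
$\N^h_pg^{\bar qp}=-g^{\bar qr}\Upsilon_{pr}^p$, integration by parts gives
\begin{align*}
\int_M\Delta w\,dV_h=\int_Mg^{\bar qr}\Upsilon_{pr}^p\,\del_{\bar q}w\,dV_h
\leq C_2A\int_Mw\brs{\Upsilon}\brs{\del\Phi}dV_h,
\end{align*}
where $C_2$ depends only on $n$ and the constant in (\ref{unif}).  Choose
$A=C_2^2$, so that
$C_2\brs{\Upsilon}\brs{\del\Phi}\leq A\brs{\del\Phi}^2+\frac14\brs{\Upsilon}^2$.
By Proposition \ref{Phiprop} and $w\geq1$,
\begin{align*}
\EE'=\int_M(Lw+\Delta w)\,dV_h
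\leq A\int_Mw\left(L\Phi+\tfrac14\brs{\Upsilon}^2\right)dV_h
\leq-c\int_M\left(\brs{\Upsilon}^2+\brs{\N\beta}^2+\kappa\brs{g-h}^2\right)dV_h.
\end{align*}
Let $\N^h$ denote the $(1,0)$ part of the connection of $h$, and let
$\|\cdot\|$ be the $L^2$ norm with respect to $h$.  We have
\begin{align*}
\N^h_pg_{i\bar j}=\Upsilon_{pi}^kg_{k\bar j},\qquad
\N^h_p\beta_{ij}=\N_p\beta_{ij}+\Upsilon_{pi}^k\beta_{kj}
+\Upsilon_{pj}^k\beta_{ik}.
\end{align*}
Hence (\ref{unif}) yields
\begin{align} \label{energy}
\EE'\leq-c\left(\|\N^hg\|^2+\|\N^h\beta\|^2+\kappa\|g-h\|^2\right).
\end{align}

We claim that the bracket in (\ref{energy}) controls $\|g-h\|^2+\|\beta\|^2$.  In
case (2) this is the Poincar\'e inequality $\|f\|\leq C\|\del f\|$ for complex
functions of mean zero on the torus, which is immediate from Fourier series.  In
case (3) only $\beta$ needs attention.  The identity (\ref{commute}) for the
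metric $h$, for which $S=-h$, reads
$\overline{\Delta}_h\beta=\Delta_h\beta-2\beta$.  Pairing with $\beta$ and
integrating by parts gives
\begin{align*}
\|\N^h\beta\|^2=\|\Nb\beta\|^2+2\|\beta\|^2,
\end{align*}
and the claim follows.

By (\ref{Phidef}) and (\ref{unif}), $\EE$ is comparable to
$\|g-h\|^2+\|\beta\|^2$.  Thus $\EE'\leq-c\,\EE$, and so
$\|g_t-h\|\leq Ce^{-ct}$.  The interpolation inequality
$\|f\|_{H^k}^2\leq C_k\|f\|\,\|f\|_{H^{2k}}$, the uniform derivative bounds and
Sobolev embedding now show that $g_t\to h$ exponentially in every $C^k$ norm.

The limit $h$ is flat in case (2), and K\"ahler-Einstein with $\rho(h)=-h$ in
case (3).  Any other K\"ahler metric with $\rho(g)=-g$ is a stationary solution of
the normalized flow, so it must equal $h$.
\end{proof}

\end{document}
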